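\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\hd}{\dim_{\mathcal H}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}

\title{Sharp projection theorems under convex non-concentration, with applications to sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the Hausdorff dimension of $\{x\cdot y:x\in E\}$, for $E\subset\R^d$ and $y$ typical for a fractal measure, in terms of the mass that the direction of $y$ gives to convex sets. For anisotropic Frostman conditions on the directions we obtain the optimal bound, for every $d$ and every dimension of $E$. We deduce a strengthening of the projection theorem of Erdo\u{g}an, Hart and Iosevich in which their Fourier decay and tube hypotheses act together. We also show that Fourier decay of order less than one never lowers their threshold for full dimension or positive measure.
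\end{abstract}

\section{Introduction}

The model for this paper is a counting problem. If a finite planar set $X$ has projections of cardinality at most $M$ in $N$ directions, $2\le N\le M$, then $\#X\lesssim M^2/N$ by the Szemer\'edi--Trotter theorem. In higher dimensions put $n=d-1$ and
$$\pi_w(x)=x_0+w\cdot z,\qquad x=(x_0,z)\in\R\times\R^n,\quad w\in\R^n.$$
On an integer grid with sides $M,M/N_1,\dots,M/N_n$, the map $\pi_w$ takes $O(M)$ values for every $w$ in the grid with sides $N_1,\dots,N_n$. We shall see that the fractal versions of these grids are extremal.

Throughout, $A\lesssim B$ means $A\le CB$, and $A\la B$ allows in addition the loss of an arbitrarily small power of the scale. We write $N_r$ for the $r$-covering number and $|K|$ for Lebesgue measure.

Erdo\u{g}an, Hart and Iosevich \cite{EHI} considered a probability measure $\mu_F$ on a compact set $F\subset\R^d$ such that
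\begin{equation}\label{ehi}
|\widehat\mu_F(\xi)|\la|\xi|^{-\gamma},\qquad \mu_F(T_\delta)\la\delta^t
\end{equation}
for all $\delta$-tubes $T_\delta$ through the origin. (In their notation $t=s_F-l_F$.) Their main theorem, related to \cite{K,F,PS}, is the following.

\begin{theorem}[\cite{EHI}]\label{old}
If \eqref{ehi} holds and $\hd E=s$, then for $\mu_F$-almost every $y$,
$$\hd(y\cdot E)\ge\min\big\{1,\ \max\{\min(s,\gamma),\ s+t+1-d\}\big\}.$$
If the maximum exceeds $1$, then $|y\cdot E|>0$ for $\mu_F$-almost every $y$.
\end{theorem}

Much has been proved since. In the plane, Ren and Wang \cite{RW}, building on Orponen and Shmerkin \cite{OS}, obtained the sharp bound $\min\{1,s,(s+t)/2\}$. In $\R^d$, the sharp bound in terms of the dimension of the direction set alone is due to Cholak, Cs\"ornyei, Lutz, Lutz, Mayordomo and Stull \cite{CCL}; see also \cite{CS}. For directions that do not concentrate near hyperplanes, Bourgain \cite{B} and He \cite{He} obtained $s/d+\e$. The very recent preprint \cite{New} contains sharp estimates of Bourgain type; we have seen only excerpts of it and cannot exclude some overlap. If non-concentration holds locally at every scale, Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ} obtain $\min\{1,s\}$. That hypothesis excludes the grids above, while \eqref{ehi} does not.

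Our main result replaces tubes by arbitrary convex sets of directions. Only the direction of $y$ matters, so we take $y=(1,w)$. A \emph{slab} of width $\rho$ is the $\rho$-neighborhood of an affine hyperplane in $\R^n$. A \emph{box} is a rectangular box in $\R^n$, in any position and orientation, with sides $\rho_1\le\dots\le\rho_n\le1$.

\begin{theorem}\label{main}
Let $\nu$ be a compactly supported probability measure on $\R^n$ which, for some $\kappa>0$, gives mass $\lesssim\rho^\kappa$ to every slab of width $\rho$. Let $0<\alpha<1$ and $u\ge0$, and suppose that
\begin{equation}\label{convex}
\nu(K)\la|K|^\alpha\rho_1^{-u}\qquad\text{for every box }K.
\end{equation}
If $E\subset\R^d$ is a Borel set with $\hd E>\alpha+u$, then $\mathcal H^\alpha(\pi_w(E))>0$ for $\nu$-almost every $w$.
\end{theorem}

The tube condition implies \eqref{convex} with $u=n-t$, and this gives the bound $s+t+1-d$ of Theorem \ref{old}. For anisotropic Frostman conditions the criterion gives the exact answer.

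\begin{theorem}\label{sharp}
Let $0<\lambda_1\le\dots\le\lambda_n\le1$, and put
$$\Phi_\lambda(s)=\min\Big\{1,\ s,\ \frac{s+\lambda_1}2,\ \frac{s+\lambda_1+\lambda_2}3,\ \dots,\ \frac{s+\lambda_1+\dots+\lambda_n}{d}\Big\}.$$
Let $\nu$ be a compactly supported probability measure on $\R^n$ such that
\begin{equation}\label{box}
\nu(K)\la\rho_1^{\lambda_1}\cdots\rho_n^{\lambda_n}\qquad\text{for every box }K.
\end{equation}
Then every Borel set $E\subset\R^d$ of dimension $s$ satisfies $\hd\pi_w(E)\ge\Phi_\lambda(s)$ for $\nu$-almost every $w$. For every $\lambda$ and every $s\in(0,d]$ there are $E$ and $\nu$ for which equality holds.
\end{theorem}

For example, if $\nu(K)\lesssim|K|^\lambda$, a condition going back to Oberlin \cite{Ob}, the optimal bound is $\min\{1,s,(s+n\lambda)/d\}$. Under the original hypotheses we obtain the following.

\begin{corollary}\label{cor}
Assume \eqref{ehi} with $0<\gamma<1$ and $\gamma\le t\le d-1$, and let $E\subset\R^d$ be a Borel set of dimension $s$. Then for $\mu_F$-almost every $y$,
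\begin{equation}\label{cor1}
\hd(y\cdot E)\ge\min\Big\{1,\ s,\ \frac{s+\gamma}{d-t+\gamma}\Big\}.
\end{equation}
Write $t=k+\sigma$ with $k\in\Z$, $0<\sigma\le1$, and put $D=d-k$. If $\gamma\le\sigma$, then also
\begin{equation}\label{cor2}
\hd(y\cdot E)\ge\min\Big\{1,\ s,\ \frac{s+\gamma}{D-1+\gamma/\sigma},\ \frac{s+\sigma}{D}\Big\},
\end{equation}
and this is optimal when $\gamma\le\sigma/(D-1)$ and $s\ge(D-1)\sigma$.
\end{corollary}

For $s<d-t$, the tube bound of Theorem \ref{old} falls short of $1$ by $d-t-s$. The fraction in \eqref{cor1} divides this deficit by $d-t+\gamma$. The point at which the deficit vanishes cannot be moved.

\begin{theorem}\label{threshold}
Let $0<\gamma<1$, $\gamma\le t<d-1$ and $s<d-t$. There are a compact set $E$ with $\hd E\ge s$ and a measure $\mu_F$ satisfying \eqref{ehi} such that $\sup_{y\in F}\hd(y\cdot E)<1$.
\end{theorem}

Thus the threshold for positive measure is exactly $d-t$ for all $\gamma<1$ in this range, although it is $1$ as soon as $\gamma>1$.

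Theorem \ref{main} rests on a single-scale inequality, in which nothing is assumed about the distribution of $X$.

\begin{theorem}\label{disc}
Given $0<\alpha<1$ and $\kappa,\e_0>0$, there is $\eta>0$ such that the following holds for small $\delta$. Let $X$ be a nonempty $\delta$-separated subset of the unit ball of $\R^d$. Let $\nu$ be a probability measure on the unit ball of $\R^n$ giving mass at most $\delta^{-\eta}\rho^\kappa$ to slabs of width $\rho\ge\delta$. Suppose that for $\nu$-almost every $w$ there is $X_w\subset X$ with $\#X_w\ge\delta^\eta\#X$ and
$$N_\delta(\pi_w(X_w)\cap I)\le\delta^{-\eta}(|I|/\delta)^\alpha\qquad\text{for all intervals $I$ with }|I|\ge\delta.$$
Then some box $K$ with $\rho_1\ge\delta$ satisfies
$$\#X\le\delta^{-\alpha-\e_0}\,\frac{\nu(K)}{|K|^\alpha}.$$
\end{theorem}

We find $K$ by restricting $\nu$ repeatedly to heavy slabs and rescaling. Each rescaling merges points of $X$, and we bound the number merged in terms of the mass retained. The slabs come from Kaufman's count of pairs \cite{K}. The passage to a convex set maximizing a density ratio is modeled on Wang and Zahl \cite{WZ}. The idea that nearby directions force a product structure belongs to the line of work \cite{B,OS}. The only deep result that we use is the planar theorem of \cite{RW}.

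\subsection{Applications to sums and products}

\begin{corollary}\label{sums}
Let $0<\lambda_1\le\dots\le\lambda_n\le1$, and let $\nu_i$ be compactly supported probability measures on $\R$ with $\nu_i(B(x,r))\la r^{\lambda_i}$. If $A_0,\dots,A_n\subset\R$ are Borel sets whose dimensions add up to $s$, then
$$\hd(A_0+b_1A_1+\dots+b_nA_n)\ge\Phi_\lambda(s)$$
for $\nu_1\times\dots\times\nu_n$-almost every $b$. This is optimal for all $\lambda$ and $s$.
\end{corollary}

\begin{remark}
We have not found the optimal bound under \eqref{ehi} alone for all $(s,t,\gamma)$. Take $d=3$, $s=\frac32$, $t=1$ and $\gamma=\frac12$. Theorem \ref{old} gives $\frac12$. Our examples show that no bound valid for all $\gamma>0$ can exceed $\frac34$. Corollary \ref{cor} gives $\frac45$, and the truth is at most $\frac56$, which is the exact answer under $\nu(K)\la|K|^{1/2}$.

One might hope that decay of order $\gamma$ is always as good as \eqref{box} with $\lambda=(\gamma,\dots,\gamma)$, and so gives full dimension for $s\ge d-n\gamma$. Theorem \ref{threshold} with $t=\gamma$ disproves this for every $d\ge3$.
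\end{remark}

\section{Proofs of main results}

In this section we assume Theorem \ref{disc}, which is proved in Section \ref{secdisc}. The examples are in Section \ref{secex}.

\subsection{Proof of the projection results (Theorems \ref{main} and \ref{sharp})}

By Frostman's lemma and rescaling, we may assume that $E$ is a compact subset of the unit ball carrying a probability measure $\mu$ with $\mu(B(x,r))\lesssim r^s$, $s>\alpha+u$, and that $\nu$ lives on the unit ball. Let $\mu_w$ be the image of $\mu$ under $\pi_w$.

Call a dyadic interval $J$ a \emph{record} for $w$ if $\mu_w(J)>0$ and $\mu_w(J)/|J|^\alpha\ge\mu_w(I)/|I|^\alpha$ for all dyadic $I\supset J$ with $|I|\le1$. Summing over $J$ shows that such an $I$ contains at most $(|I|/\delta)^\alpha$ records of length $\delta$. Let $G_j$ be the set of $(x,w)$ such that $\pi_w(x)$ lies in a record of length $2^{-j}$.

If $\mathcal H^\alpha(\pi_w(E))=0$, then by the mass distribution principle the upper dyadic $\alpha$-density of $\mu_w$ is infinite $\mu_w$-almost everywhere. So almost every point lies in infinitely many records. If Theorem \ref{main} fails, the Borel--Cantelli lemma therefore gives infinitely many $j$ with $(\mu\times\nu)(G_j)\ge j^{-2}$.

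Fix such a $j$ and put $\delta=2^{-j}$. There is a family of dyadic $\delta$-cubes of comparable $\mu$-measure over which $G_j$ has measure $\gtrsim j^{-3}$. Let $X$ be the set of their centers, so that $\#X\gtrsim j^{-3}\delta^{-s}$. Let $X_w$ correspond to the cubes meeting $\{x:(x,w)\in G_j\}$. Then $\#X_w\gtrsim j^{-3}\#X$ on a set of $\nu$-measure $\gtrsim j^{-3}$. Theorem \ref{disc}, applied to the normalized restriction of $\nu$ to this set, and \eqref{convex} give $\delta^{-s}\la\delta^{-\alpha-u-\e_0}$. This is false for small $\e_0$, and Theorem \ref{main} follows.

Condition \eqref{box} implies the slab condition, and it implies \eqref{convex} with $u=\sum_i(\alpha-\lambda_i)_+$. Moreover
\begin{equation}\label{legendre}
\alpha+\sum_i(\alpha-\lambda_i)_+=\max_{0\le m\le n}\big((m+1)\alpha-\lambda_1-\dots-\lambda_m\big),
\end{equation}
which is less than $s$ when $\alpha<\Phi_\lambda(s)$. This proves the lower bound in Theorem \ref{sharp}.

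\subsection{Proof of the applications (Corollaries \ref{cor} and \ref{sums})}

Take a Schwartz function $\chi\ge\mathbf 1_{[-1,1]}$ with $\widehat\chi$ compactly supported. For a unit vector $v$, \eqref{ehi} gives
$$\mu_F\{y:|y\cdot v|\le\rho\}\le\rho\int|\widehat\chi(\rho r)|\,|\widehat\mu_F(rv)|\,dr\la\rho^\gamma.$$
Restrict $\mu_F$ to the set where a given coordinate, say $y_0$, is the largest in absolute value, and let $\nu$ be its normalized image under $(y_0,y')\mapsto y'/y_0$. Then $\nu(K)\la\rho_1^\gamma$. Covering $K$ by balls of radius $\rho_1$, or of radius $\rho_{D-1}$, also gives
$$\nu(K)\la|K|\rho_1^{t-n},\qquad \nu(K)\la\rho_{D-1}^\sigma\rho_D\cdots\rho_n.$$

The geometric mean of the first bound, with weight $\alpha$, and $\rho_1^\gamma$ yields \eqref{convex} with $u=(\alpha(n-t)-\gamma(1-\alpha))_+$. This proves \eqref{cor1}. Using instead the second bound, with weight $\min\{1,\alpha/\sigma\}$, we get $u=(D-1)\alpha-\sigma$ if $\alpha\ge\sigma$, and $u=((D-2+\gamma/\sigma)\alpha-\gamma)_+$ otherwise. This proves \eqref{cor2}.

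For Corollary \ref{sums} we check \eqref{box} for $\nu=\nu_1\times\dots\times\nu_n$. There is a coordinate direction in which all sections of $K$ have length $O(\rho_1)$. The projection of $K$ along this direction lies in a box with sides $O(\rho_2),\dots,O(\rho_n)$. By Fubini's theorem and induction, $\nu(K)\la\prod_i\rho_i^{\lambda_{p(i)}}$ for some permutation $p$. By the rearrangement inequality the product is largest when $p$ is the identity. Now apply Theorem \ref{sharp} to $A_0\times\dots\times A_n$.

\section{Proof of the single-scale estimate (Theorem \ref{disc})}\label{secdisc}

\subsection{The planar input}

In this subsection $Z$ is a $\Delta$-separated subset of the unit disc, $\omega$ is a probability measure on $S^1$, and $Z_e\subset Z$ is given for $\omega$-almost every $e$. We assume that
\begin{equation}\label{pl}
\omega(B(e,r))\le\Delta^{-\eta}r^g\quad(r\ge\Delta),\qquad \#Z_e\ge\Delta^\eta\#Z.
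\end{equation}

\begin{theorem}[Ren--Wang]\label{rw}
Let $0<g\le1$, $0<s\le2$ and $v<\min\{s,(s+g)/2,1\}$, and let $\eta$ and $\Delta$ be sufficiently small. If \eqref{pl} holds and $\#(Z\cap B(x,r))\le\Delta^{-\eta}r^s\#Z$ for all $x$ and $r\ge\Delta$, then $N_\Delta(e\cdot Z_e)\ge\Delta^{-v}$ for a set of $e$ of positive measure.
\end{theorem}

This is the projection form of \cite[Theorem 4.1]{RW}. One pigeonholes $\omega$ to a finite set of directions and applies that theorem to the $\Delta$-tubes perpendicular to $e$ through the points of $Z_e$.

\begin{lemma}\label{fibre}
Let $0<g\le\beta<1$ and $\e>0$, and let $\eta$ and $\Delta$ be sufficiently small. Assume \eqref{pl}, and suppose that $N_\Delta(e\cdot Z_e)\le M$ and
\begin{equation}\label{kt}
N_\Delta((e\cdot Z_e)\cap I)\le\Delta^{-\eta}(|I|/\Delta)^\beta\qquad(|I|\ge\Delta)
\end{equation}
for almost every $e$. Then $\#Z\le\Delta^{g-\beta-\e}M$.
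\end{lemma}

\begin{proof}
We may assume that $2\beta+\e<2$. We first show, without using $M$, that
\begin{equation}\label{step1}
\#Z\le\Delta^{g-2\beta-\e/2}.
\end{equation}
Suppose not, and put $s=2\beta-g+\e/4$. Let $Z'$ consist of the points with $\omega\{e:x\in Z_e\}\ge\Delta^\eta/2$, so that $\#Z'\ge\Delta^\eta\#Z/2$. Choose a disc $B$ of radius $r\in[\Delta,1]$ maximizing $r^{-s}\#(Z'\cap B)$ up to a factor $2$. Then
$$(r/\Delta)^2\gtrsim\#(Z'\cap B)\gtrsim(r/\Delta)^s\Delta^{\eta-\e/4},$$
so $r/\Delta\ge\Delta^{-\e/10}$. After dilation, $Z'\cap B$ satisfies the non-concentration hypothesis of Theorem \ref{rw} at scale $\Delta/r$. For a set of $e$ of measure $\gtrsim\Delta^\eta$, the set $Z_e$ contains a proportion $\gtrsim\Delta^\eta$ of it. Since $\min\{s,(s+g)/2,1\}>\beta$, that theorem contradicts \eqref{kt}.

Now suppose that $\#Z>\Delta^{g-\beta-\e}M$. We use the standard device of random translation. Put $\ell=\lceil\Delta^{g-2\beta-\e}/\#Z\rceil$. By \eqref{step1}, $\ell\,\#Z\le\Delta^{-2}$ and $\ell M\le2\Delta^{-\beta}$. Translate $Z$ by $\ell$ independent uniform vectors in the unit disc. The expected number of resulting points in a $\Delta$-square is $O(1)$. For $\Delta\le|I|\le1$, the translates of $e\cdot Z_e$ meet $I$ in an expected total of $\lesssim\ell M|I|\lesssim(|I|/\Delta)^\beta$ intervals of length $\Delta$.

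By Chernoff's inequality, a sum of independent $[0,H]$-valued variables with total mean $O(H)$ exceeds $H\log^2(1/\Delta)$ with probability $O(\Delta^{10})$. Hence for some choice of translations every $\Delta$-square contains $O(\log^2(1/\Delta))$ points and, for half of the directions, the union of the translates of $Z_e$ satisfies \eqref{kt} with $2\eta$ in place of $\eta$. After rounding to a grid and rescaling by a constant, the union of the translates of $Z$ contradicts \eqref{step1}.
\end{proof}

\subsection{Configurations}

Suppose that Theorem \ref{disc} fails, where we may take $\kappa\le1$. Then there is a sequence of counterexamples with $\delta,\eta\to0$. Put $R=1/\delta$. Sets and measures will depend on $R$, exponents will not, and we pass to subsequences freely. In this section $A\la B$ means $A\le R^{o(1)}B$, and $Z\subset X$ is \emph{dense} if $\#Z\ga\#X$. The letter $C$ denotes constants depending only on $d$ and $\alpha$.

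Fix a small $\e>0$ with $1/\e\in\Z$. To reach a contradiction it suffices to prove that
\begin{equation}\label{goal}
\#X\la R^{\alpha+C\e}\sup_K\nu(K)|K|^{-\alpha}.
\end{equation}
We use two forms of pigeonholing.

\emph{Pruning.} Suppose that $\int\#X_w\,d\nu\ge\zeta\#X$. Repeatedly delete the points $x$ with $\nu\{w:x\in X_w\}<\zeta/4$ and the parameters $w$ with $\#X_w<\zeta\#X/4$, keeping these thresholds fixed. The process ends because $X$ is finite, and at least half of the integral survives. We then renormalize $\nu$.

\emph{Uniformization.} Given boundedly many partitions of a set of cardinality $R^{O(1)}$, there is a dense subset on which, for each partition, all nonempty cells have the same cardinality up to $R^{o(1)}$. To find it, pigeonhole the cell size for each partition in turn, and then repeatedly delete the cells that have become too light. This also works if the number of partitions tends to infinity slowly enough.

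We now make three reductions. First, spread the mass of $\nu$ uniformly over each cube of the $\delta$-grid, and use one set $X_w$ for each cube. The new measure has density at most $R^n$. Let $\mathcal E$ be an ellipsoid with semi-axes $r_i\lesssim1$, and let $K$ be the concentric box with sides $C(r_i+\delta)$. The new mass of $\mathcal E$ is $\lesssim|\mathcal E|/|K|$ times the old mass of $K$. So the slab bound now holds for all widths, and it suffices to prove \eqref{goal} for the new measure, with $K$ ranging over ellipsoids of bounded diameter.

Second, uniformize each $X_w$ for the partitions given by $\pi_w$ and grids of mesh $\delta^{i/j}$, $0\le i\le j$, where $j\to\infty$ slowly. Pigeonhole in $w$ and apply the Arzel\`a--Ascoli theorem. We get a nondecreasing $1$-Lipschitz function $\psi$ on $[0,1]$ such that
$$\max_{|I|=\delta^c}N_{\delta^{c'}}(\pi_w(X_w)\cap I)=R^{\psi(c')-\psi(c)+o(1)}\qquad(0\le c\le c'\le1).$$
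By hypothesis, $\psi(1)-\psi(c)\le\alpha(1-c)$.

Third, let $U(c)=\psi(c)-(\alpha+\e)c$ and $V(c)=\min_{[0,c]}U$. The function $V$ is Lipschitz, it is locally constant where $U>V$, and $V(1)\le V(1-\e)-\e^2$. Hence $U=V$ on a subset of $[1-\e,1]$ of positive measure. Choose $c$ in this subset at which $\psi$ is differentiable, and put $\phi(a)=\psi(c)-\psi((c-a)_+)$ for $a\ge0$. Then $\phi$ is nondecreasing and $1$-Lipschitz,
\begin{equation}\label{phi}
0\le\phi(a)\le(\alpha+\e)\min\{a,1\},
\end{equation}
and the right derivative $\beta=\phi'(0)\le\alpha+\e$ exists. Prune, replace each $x$ by the coordinatewise integer part $\lfloor R^cx\rfloor$, and prune again. This lowers $\#X$ by a factor $\la R^{d\e}$.

The result is a \emph{configuration}. By this we mean a nonempty set $X\subset\Z^d\cap B(0,O(R))$, a probability measure $\nu$ on $B(0,2)$ with density at most $R^{O(1)}$, and subsets $X_w\subset X$ such that:
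\begin{itemize}
\item[(C1)] $\#X_w\ga\#X$ for almost every $w$, and $\nu\{w:x\in X_w\}\ga1$ for every $x\in X$;
\item[(C2)] for some $\kappa'>0$, slabs of width $\rho$ have mass $\la\rho^{\kappa'}$;
\item[(C3)] $N_{R^a}(\pi_w(X_w)\cap I)\la R^{\phi(b)-\phi(a)}$ whenever $0\le a\le b$ and $|I|=R^b$.
\end{itemize}

For a unit vector $v\in\R^d$, the set $\{w\in B(0,2):|\pi_w(v)|\le\rho\}$ lies in a slab of width $O(\rho)$. So (C1) and (C2) imply, for every $Z\subset X$ and every unit vector $v$, that
\begin{equation}\label{good}
Z\cap X_w\text{ is dense in }Z\text{ and }|\pi_w(v)|\ga1,\quad\text{for a set of $w$ of measure}\ga1.
\end{equation}

A \emph{window} is an interval $W=[a,b]$ with $0\le a<b$. A \emph{$k$-plate} for $W$ is the $R^{a+o(1)}$-neighborhood of a $k$-dimensional disc of radius $R^{b+o(1)}$.

\begin{lemma}\label{cut}
Suppose that $N_{R^a}(\pi_w(X_w\cap B))\la M$ for all balls $B$ of radius $R^b$. If $Z\subset X$ is $R^a$-separated and lies in a $k$-plate, $k\ge1$, then some $(k-1)$-plate contains $\ga\#Z/M$ points of $Z$. In particular $\#Z\la M^k$.
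\end{lemma}

\begin{proof}
Choose $w$ as in \eqref{good}, with $v$ parallel to the plate. For some interval $I$ of length $R^a$, the set $\pi_w^{-1}(I)$ contains $\ga\#Z/M$ points of $Z$. Its intersection with the plate lies in a $(k-1)$-plate.
\end{proof}

We now fix the parameters. Choose $\eta\le\e$ for which Lemma \ref{fibre} holds with our $\beta$ and $\e$ and every $g\in\e\Z\cap(0,\beta]$. Put $\theta=\e\eta/10$, and let $J\ge\theta^{-1}e^{1/\theta}$ be a multiple of $1/\e$. Choose $h_0>0$ so small that, with $\tau=h_0/J$,
\begin{equation}\label{par}
J^2h_0\le\e^2,\qquad|\phi(a)-\beta a|\le\tau\quad(0\le a\le h_0).
\end{equation}
Let $\mathcal W$ be the set of windows with endpoints in $\tau\Z\cap[0,h_0]$. It has at most $J^2$ elements.

A \emph{column} for $W=[a,b]$ is the product of a grid interval of length $R^b$ in the variable $x_0$ and a grid cube of side $R^a$ in the variable $z$. We say that $X$ is \emph{$r$-rich} in $W$ if, along every subsequence, every dense $Z\subset X$ has $N_{R^a}(Z\cap\mathcal C)\ga R^{r|W|}$ for some column $\mathcal C$. Richness passes to dense subsets.

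Our configurations will carry labels $r_W\in[0,1]$, $W\in\mathcal W$, such that $X$ is $r_W$-rich in $W$. Initially all labels are $0$. Call $x\in X$ \emph{poor} if, for some $W\in\mathcal W$, its column $\mathcal C$ has $N_{R^a}(X\cap\mathcal C)<R^{(r_W-\e)|W|}$. The poor points are not dense along any subsequence, so their proportion is at most a negative power of $R$.

\subsection{Zooming in on a convex set}

Let $K_0\subset B(0,2)$ be convex, with $\nu(K_0)\ge R^{-O(1)}$. Suppose that it lies in a slab of width $O(R^{-h})$, where $h\ge\tau/\e$. Choose a convex $K\subset K_0$ maximizing $\nu(K)/|K|^\e$ up to a factor $2$. Then
\begin{equation}\label{mass}
\nu(K)\gtrsim\nu(K_0)|K|^\e,\qquad R^{-O(1)}\le|K|\lesssim R^{-h}.
\end{equation}
By John's theorem, $w_0+n^{-1}A(B^n)\subset K\subset w_0+A(B^n)$ for some $w_0$ and some matrix $A$, where $B^n$ is the unit ball. Write the singular values of $A$ as $R^{-q_i^*+o(1)}$ with $q_1^*\ge\dots\ge q_n^*\ge0$, and round each $q_i^*$ up to $q_i\in\tau\Z$. Then $q_1\ge h$, and by \eqref{phi} and \eqref{mass},
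\begin{equation}\label{P}
P:=R^{\sum_i\phi(q_i)}\la|K|^{-\alpha-C\e}.
\end{equation}

Put $Tx=(\pi_{w_0}(x),A^Tz)$, so that $\pi_w=\pi_{w'}\circ T$ when $w=w_0+Aw'$. By (C1) and pigeonholing, there is a dense set $X^\circ\subset X$ without poor points such that
\begin{equation}\label{deg}
\nu\{w\in K:x\in X_w\}\ga\nu(K)\qquad(x\in X^\circ),
\end{equation}
and such that all nonempty fibers of $x\mapsto\lfloor Tx\rfloor$ on $X^\circ$ have cardinality in $[m,2m]$ for some $m\ge1$. Let $\nu'$ be the normalized restriction of $\nu$ to $K$, written in the variable $w'$. Put
$$X'=\lfloor TX^\circ\rfloor,\qquad X'_{w'}=\lfloor T(X^\circ\cap X_w)\rfloor,$$
and prune. We call this operation \emph{zooming in on $K_0$}.

The result is a configuration with $\#X\la m\,\#X'$. Indeed, (C1) follows from \eqref{deg} and pruning. The choice of $K$ gives (C2) with $\kappa'=\e$. Property (C3) holds because projections move by $O(1)$. The labels also remain valid. A dense subset of $X'$ has a dense preimage in $X$. Since $\|A\|\lesssim1$, the map $\lfloor T\cdot\rfloor$ sends a subset of a column into $O(1)$ columns and preserves its $R^a$-covering number up to a constant.

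To estimate $m$, fix a nonempty fiber $Z\subset X^\circ$. For a window $W=[a,b]$, let $m_W$ be the largest value of $N_{R^a}(Z\cap B)$ over balls $B$ of radius $R^b$. If the windows $W$ tile $[0,q_1]$, then $m\la\prod m_W$. Suppose that no $q_i$ is interior to $W$, and let $k_W=\#\{i:q_i\ge b\}$. Since $\pi_{w_0}(x)$ and $A^Tz$ vary by $O(1)$ on $Z$, the set $Z\cap B$ lies in a $k_W$-plate. Lemma \ref{cut} and (C3) give
\begin{equation}\label{lw}
m_W\la R^{k_W(\phi(b)-\phi(a))}.
\end{equation}
Multiplying these bounds gives $m\la P$. The next lemma gains the additional factor $\nu(K_0)$.

\subsection{The inductive step}

\begin{lemma}\label{step}
After passing to dense subsets and pruning, every labeled configuration admits one of the following.
\begin{itemize}
\item[(i)] The bound $\#X\la R^{\alpha+C\e}$.
\item[(ii)] A zoom with $m\la\nu(K)|K|^{-\alpha-C\e}$.
\item[(iii)] A zoom with $m\la R^{nh_0}\nu(K)|K|^{-\alpha-C\e}$, after which some label can be increased by at least $\e$.
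\end{itemize}
\end{lemma}

\begin{proof}
Uniformize each $X_w$ for the partitions into grid cubes $Q$ of side $R^b$, and into sets $Q\cap\pi_w^{-1}(I)$ with $I$ a grid interval of length $R^a$. Here $a,b\in\tau\Z\cap[0,2]$. When $a=0$ we call the latter sets \emph{$b$-cells}. Pigeonhole in $w$ and prune. We obtain exponents $p_W$ and $f(b)$ with the following properties.
\begin{itemize}
\item[(a)] For $W=[a,b]\in\mathcal W$ we have $N_{R^a}(\pi_w(X_w\cap Q))\la R^{p_W|W|}$ for all $Q$. Every dense subset of $X_w$ attains this bound, up to $R^{o(1)}$, in some $Q$.
\item[(b)] Each $b$-cell contains $\la R^{f(b)}$ points of $X_w$, and $X_w$ meets $\la R^{-f(b)}\#X$ such cells.
\end{itemize}
By (C3), $p_W|W|\le\phi(b)-\phi(a)$. The function $f$ is nondecreasing, and $f(b)\le db$.

\medskip\noindent\emph{Case 1: $p_W\ge r_W+\e$ for some $W\in\mathcal W$.}
Zoom in on a ball of radius $R^{-h_0}$ and mass $\gtrsim R^{-nh_0}$. The bound in (iii) follows from $m\la P$, \eqref{mass} and \eqref{P}.

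Let $Y\subset X^\circ$ be the preimage of a dense subset of $X'$. By \eqref{deg}, $Y\cap X_w$ is dense in $X_w$ for some $w\in K$. By (a), there is $Q$ with $N_{R^a}(\pi_w(Y\cap Q))\ga R^{p_W|W|}$. Since $b\le h_0$ and $\|A\|\lesssim R^{-h_0}$, both $A^Tz$ and $\pi_w-\pi_{w_0}$ vary by $O(1)$ on $Q$. So $\lfloor T(Y\cap Q)\rfloor$ lies in $O(1)$ columns and has $R^a$-covering number $\ga R^{p_W|W|}$. Thus $X'$ is $p_W$-rich in $W$, and (iii) holds.

From now on we assume that $p_W<r_W+\e$ for all $W\in\mathcal W$.

\medskip\noindent\emph{Case 2: $f$ is constant on $\tau\Z\cap[\e h_0,2]$.}
Then (b) and (C3) give $\#X\la R^{\phi(2)+d\e h_0}$, and (i) holds.

\medskip
In the remaining cases, let $h_1\ge\e h_0$ be the least multiple of $\tau$ with $f(h_1+\tau)>f(h_1)$. Thus $f(h_1)\le d\e h_0$. We claim that
\begin{equation}\label{heavy}
\text{some slab of width }R^{-h_1}\text{ has mass}\ga R^{-\phi(h_1)-\tau}.
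\end{equation}
Put $b=h_1+\tau$. Discard from $X_w$ the $b$-cells with fewer than $R^{(f(b)+f(h_1))/2}$ points, and call the remainder $X_w^*$. By (b) the loss is negligible, and in each remaining cell at least half of the pairs of points are at distance at least $R^{h_1}$. Choose a cube $Q$ of side $R^b$ with $\int\#(X_w^*\cap Q)\,d\nu\ga\#(X\cap Q)>0$. It contains $\la R^{\phi(b)}$ nonempty $b$-cells. By the Cauchy--Schwarz inequality, the average number of distant pairs in $Q$ sharing a cell is $\ga R^{-\phi(b)}(\#(X\cap Q))^2$. Hence some fixed pair with $|x-x'|\ge R^{h_1}$ satisfies
$$\nu\{w:|\pi_w(x-x')|\le1\}\ga R^{-\phi(b)}.$$
This proves \eqref{heavy}.

\medskip\noindent\emph{Case 3: $h_1>h_0$.}
Zoom in on the slab in \eqref{heavy}, and let $Z$ be a fiber. Let $B$ be a ball of radius $R^{h_1}$. By \eqref{deg}, some $X_w$ with $w\in K$ contains a dense subset of $Z\cap B$. As $\pi_w$ varies by $O(1)$ on $Z$, (b) gives $\#(Z\cap B)\la R^{f(h_1)}$. Use this on $[0,h_1]$ and \eqref{lw} on $[h_1,q_1]$. Since $q_1\ge h_1$,
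$$m\la R^{d\e h_0+\sum_i(\phi(q_i)-\phi(h_1))_+}\le R^{d\e h_0-\phi(h_1)}P.$$
Now \eqref{heavy}, \eqref{mass} and \eqref{P} give (ii).

\medskip\noindent\emph{Case 4: $h_1\le h_0$.}
For $p\in\tau\Z\cap(0,h_0]$, write the largest mass of a slab of width $R^{-p}$ as $R^{-\Gamma(p)+o(1)}$. Let $h$ be a value of $p$ minimizing
$$\Gamma(p)/p+\theta\log(h_0/p),$$
and put $g=\Gamma(h)/h$. By \eqref{heavy} and \eqref{par}, the value at $p=h_1$ is at most $\beta+2/(J\e)+\theta\log(1/\e)\le\beta+\e<1$. Hence
$$g\le\beta+\e,\qquad h\ge h_0e^{-1/\theta}\ge\tau/\theta.$$
For $p\le h$, minimality gives $\Gamma(p)\ge gp-\theta p\log(h/p)\ge gp-\theta h$. Therefore
\begin{equation}\label{frost}
\text{slabs of width }\rho\in[R^{-h},1]\text{ have mass}\la R^{2\theta h}\rho^g.
\end{equation}

Zoom in on a slab of width $R^{-h}$ and mass $\ga R^{-gh}$. Divide $[0,q_1]$ into at most $d$ windows by cutting at $h$ and at the $q_i$. We claim that each of these windows $W=[a,b]$ contained in $[0,h]$ satisfies
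\begin{equation}\label{gain}
m_W\la R^{k_W(\phi(b)-\phi(a))-g|W|+6\e h}.
\end{equation}
Together with \eqref{lw} for the other windows, this gives $m\la R^{-gh+C\e h}P$, and (ii) follows from \eqref{mass} and \eqref{P}.

Let $g'$ be the largest multiple of $\e$ not exceeding $\min\{g,\beta\}$, so that $g'\ge g-2\e$. If $g'=0$ or $|W|<\e h$, then \eqref{gain} follows from \eqref{lw}. Assume otherwise, and write $k=k_W\ge1$ and $M=R^{p_W|W|}$. The rest of the argument takes place in the configuration before the zoom.

Let $B$ be a ball attaining $m_W$. Since $\pi_{w_0}$ varies by $O(1)$ on the fiber $Z$, each column meets $Z$ in a set of diameter $O(R^a)$. So $Z\cap B$ meets $\gtrsim m_W$ columns. These lie in a $(k+1)$-plate, spanned by the $x_0$-axis and the $k$-plate containing $Z\cap B$. No point of $Z$ is poor, and $r_W>p_W-\e$. Hence this plate contains $\ga m_WMR^{-2\e|W|}$ points of $X$ that are $R^a$-separated. Applying Lemma \ref{cut} $k-1$ times, we find an $R^a$-separated set $Y\subset X$ in a $2$-plate with
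\begin{equation}\label{low}
\#Y\ga m_WM^{2-k}R^{-2\e|W|}.
\end{equation}

Let $L$ be the $2$-dimensional subspace parallel to this plate. Project $Y$ to $L$ and rescale it into the unit disc. After passing to a dense subset it is $\Delta$-separated, where $\Delta=R^{-|W|}$. Restrict $\nu$ to the parameters given by \eqref{good} for this subset and a unit vector in $L$. For these $w$, the restriction of $\pi_w$ to $L$ is $R^{o(1)}$ times the inner product with a unit vector $e(w)\in L$. Let $\omega$ be the distribution of $e(w)$.

If $|e(w)-e|\le r$ and $v\in L$ is a unit vector perpendicular to $e$, then $|\pi_w(v)|\lesssim r$. Since $R^{2\theta h}\le\Delta^{-\eta/5}$, \eqref{frost} gives \eqref{pl} with exponent $g'$. Condition \eqref{kt} follows from (C3) and \eqref{par}, because $R^{2\tau}\le\Delta^{-\eta/5}$. By (a), the projections have covering number $\la M$. Lemma \ref{fibre} now gives $\#Y\la R^{(\beta-g'+\e)|W|}M$. Comparing with \eqref{low},
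$$m_W\la M^{k-1}R^{(\beta-g+5\e)|W|}.$$
Finally, $M\le R^{\phi(b)-\phi(a)}$ and $\beta|W|\le\phi(b)-\phi(a)+2\tau$. This proves \eqref{gain}.
\end{proof}

\subsection{Conclusion of the proof}

Starting from the initial configuration $(X,\nu)$, apply Lemma \ref{step} repeatedly until (i) occurs. Alternative (iii) occurs at most $J^2/\e$ times, so by \eqref{par} its extra factors multiply to at most $R^{n\e}$.

After $j$ zooms, let $\mathcal E$ be the image of $B(0,2)$ under the composition of the maps $w'\mapsto w_0+Aw'$. Its volume is comparable to the product of the volumes $|K|$. The product of the masses of the sets $K$, each taken in its own configuration, is $\la\nu(\mathcal E)$. Hence the multiplicities $m_1,\dots,m_j$ satisfy
$$1\le m_1\cdots m_j\la R^{n\e}\nu(\mathcal E)|\mathcal E|^{-\alpha-C\e}.$$
Since $\nu(\mathcal E)\la R^n|\mathcal E|$ and $\alpha<1$, this forces $|\mathcal E|\ga R^{-C}$ if $\e$ is small. On the other hand $|\mathcal E|\la R^{-j\tau}$. So (i) occurs after a number of steps bounded independently of $R$. At that point
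$$\#X\la R^{\alpha+C\e}m_1\cdots m_j\la R^{\alpha+C\e}\nu(\mathcal E)|\mathcal E|^{-\alpha},$$
with a larger $C$ in the last expression. This is \eqref{goal}, and Theorem \ref{disc} is proved.

\section{Proof of the sharpness results}\label{secex}

The examples are digit versions of grids, in the tradition of Kaufman and Mattila \cite{KM}. Consider a random vector
$$\xi=\sum_{k\ge1}2^{-k}\xi_k,\qquad\xi_k=\sum_{u\in\mathcal B_k}\varepsilon_{k,u}u,$$
where the $\varepsilon_{k,u}\in\{0,1\}$ are independent fair bits. Each $\mathcal B_k$ is a linearly independent, possibly empty, subset of a fixed finite set of integer vectors. Assume that $\mathcal B_k\ne\mathcal B_{k+1}$ for only $o(N)$ values $k\le N$.

\begin{lemma}\label{digits}
A ball of radius $2^{-N}$ contains $\xi$ with probability at most $2^{-\sum_{k\le N}\#\mathcal B_k+o(N)}$. For fixed $\zeta>0$, a slab of width $2^{-N}$ with unit normal $v$ contains $\xi$ with probability at most $2^{-N_v+o(N)}$, uniformly in $v$. Here $N_v$ is the number of $k\le N$ such that $|u\cdot v|\ge\zeta$ for some $u\in\mathcal B_k$.
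\end{lemma}

\begin{proof}
Split $(0,N]$ into $o(N)$ stretches $(k',k'']$ on which $\mathcal B_k$ is constant. A stretch contributes $2^{-k''}\sum_un_uu$, where the integers $n_u$ encode its bits, and all later digits contribute $O(2^{-k''})$. Given the ball and the earlier stretches, there are therefore $O(1)$ choices for the $n_u$. This proves the first claim. For the second, select one $u$ with $|u\cdot v|\ge\zeta$ in each stretch that has one, condition on the bits of all other vectors, and argue in the same way with $v\cdot\xi$.
\end{proof}

Put $c_j=j!$. For $0\le\vartheta\le1$, let $D_\vartheta\subset[0,1]$ consist of the numbers whose binary digits vanish in $(\vartheta c_j,c_j]$ for all $j$. At least $\vartheta N-o(N)$ of the first $N$ digits are free, so the natural measure on $D_\vartheta$ gives mass $\la r^\vartheta$ to intervals of length $r$. Also
\begin{equation}\label{lattice}
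D_\vartheta\subset2^{-\lfloor\vartheta c_j\rfloor}\Z+[0,2^{-c_j}].
\end{equation}

To pass from $\nu$ to \eqref{ehi}, let $\mu_F$ be the distribution of $r(1,w)$, where $w$ has law $\nu$ and $r$ is independent with a smooth density $\chi$ supported in $[1,2]$. Then $\widehat\mu_F(\xi)=\int\widehat\chi(\pi_w(\xi))\,d\nu(w)$. Suppose that $\nu$ gives mass $\la\rho^\gamma$ to slabs of width $\rho$ and $\la\rho^t$ to balls of radius $\rho$. The ball bound gives the tube condition, and a dyadic decomposition in $|\pi_w(\xi)|$ gives the decay in \eqref{ehi}.

\subsection{Sharpness of Theorem \ref{sharp} and the corollaries}

We may assume that $\alpha=\Phi_\lambda(s)<1$. By \eqref{legendre}, $s=\alpha+\sum(\alpha-\lambda_i)_+$. Let
$$E=D_\alpha\times D_{(\alpha-\lambda_1)_+}\times\dots\times D_{(\alpha-\lambda_n)_+},$$
and let $\nu$ be the product of the natural measures on the sets $D_{\lambda_i}$. Then $\hd E=s$ by Lemma \ref{digits} and \eqref{lattice}, and $\nu$ satisfies \eqref{box} by the proof of Corollary \ref{sums}. By \eqref{lattice}, for every $w$ in the support of $\nu$ the set $\pi_w(E)$ lies within $O(2^{-c_j})$ of $2^{-\lfloor\alpha c_j\rfloor}\Z$. So $\hd\pi_w(E)\le\alpha$.

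For \eqref{cor2}, take $D-1$ of the $\lambda_i$ equal to $\sigma/(D-1)$ and the others equal to $1$. Then \eqref{ehi} holds for $\gamma\le\sigma/(D-1)$, and $\Phi_\lambda(s)\le\min\{1,(s+\sigma)/D\}$. The latter is the value of \eqref{cor2} when $s\ge(D-1)\sigma$.

\subsection{Proof of the threshold result (Theorem \ref{threshold})}

We confine the digits of $w$ to subspaces that vary from block to block, so that no single slab can follow them. Choose $t'$ with $t<t'<\min\{n,d-s\}$, and a large integer $M$. Let $u_r=(1,r,\dots,r^{n-1})$; any $n$ of these vectors are linearly independent. Put $k_r=\lfloor t'r\rfloor-\lfloor t'(r-1)\rfloor$ and
$$V_r=\begin{cases}\R^n,&1\le r\le M,\\ \operatorname{span}\{u_r,\dots,u_{r+k_r-1}\},&M<r\le M^2-M,\\ \{0\},&M^2-M<r\le M^2.\end{cases}$$
Fix integer bases of all $V_r$ and $V_r^\perp$, using the displayed basis in the middle range.

For $j\ge M^3$ write $c=c_j$ and $G=c/M^3$, so that $c_{j-1}\le G$. Split $(0,c]$ into equal consecutive blocks $I_1,\dots,I_{M^2}$. Define random vectors $w$ and $z$ as in Lemma \ref{digits}. At positions $k\in I_r$ with $k>c_{j-1}$, the vector $w$ uses the basis of $V_r$ and $z$ uses the basis of $V_{M^2+1-r}^\perp$, except that $z_k=0$ in the last $G$ positions of each block. The finitely many positions not covered get the digit $0$. Let $\nu$ be the law of $w$, and let $E$ be the product of $D_{1-M^{-3}}$ with the support of the law of $z$.

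We claim that $z_a\cdot w_b=0$ whenever $c-G<a+b\le c$. If $a$ or $b$ is at most $c_{j-1}$, then the other index lies in the last block, where the digits of both vectors vanish. Otherwise let $a\in I_{r'}$ and $b\in I_r$. Then $r+r'$ is $M^2$ or $M^2+1$. In the first case $a$ is among the last $G$ positions of its block, so $z_a=0$. In the second, $w_b\in V_r$ and $z_a\in V_r^\perp$.

It follows that $\pi_w(E)$ lies within $O_M(c2^{-c})$ of $2^{-(c-G)}\Z$ for every $w$ in the support of $\nu$. Hence $\hd\pi_w(E)\le1-M^{-3}$.

It remains to count digits. Below, $C$ depends only on $d$. By compactness there is $\zeta=\zeta(M)>0$ such that, for every unit vector $v$, at most $n-1$ of $u_1,\dots,u_{M^2}$ have $|u_r\cdot v|<\zeta$, and some vector of our basis of $\R^n$ has $|u\cdot v|\ge\zeta$. Sums of $k_r-t'$ and of $\min\{k_r,1\}-\min\{t',1\}$ over consecutive $r$ are bounded by $1$. Therefore, for $c/M\le N\le c$:
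\begin{itemize}
\item $w$ has at least $(t'-C/M)N$ bits in positions up to $N$;
\item $z$ has at least $(n-t'-C/M)N$ bits in these positions;
\item for $w$ and every unit vector $v$, $N_v\ge(\min\{t',1\}-C/M)N$.
\end{itemize}
For $c_{j-1}<N<c/M$ the same bounds, with a larger $C$, follow from those at $c_{j-1}$. Indeed, all but at most $N/M$ of the intervening positions use a basis of $\R^n$.

For large $M$, Lemma \ref{digits} now shows that $\hd E\ge d-t'-C/M>s$, and that $\nu$ gives mass $\lesssim\rho^t$ to balls of radius $\rho$ and $\lesssim\rho^\gamma$ to slabs of width $\rho$. The associated measure $\mu_F$ satisfies \eqref{ehi}, and the theorem follows.

\end{document}
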